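\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\bS}{\mathbf S}
\newcommand{\R}{\mathbb R}
\newcommand{\dev}{\partial}

\begin{document}
\title{Classification of Classical Spin Chains with a Higher Conservation Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the translation invariant nearest-neighbour chains of classical spins that have a local conservation law involving three or more sites. The area form on the sphere is any analytic one, and the interaction is any analytic function of two spins, with point singularities allowed. We prove that such a law exists only if the chain is of Ising type or is Sklyanin's lattice Landau--Lifshitz model, possibly with a twist and a magnetic field. In particular, one higher conservation law implies conservation laws of every order, which is the classical counterpart of the Grabowski--Mathieu conjecture. As applications, we show that energy and total spin are the only local conserved quantities of the classical Heisenberg chain, and that the Ishimori--Haldane chain is the only non-trivial isotropic chain with higher ones. For compact phase spaces of any dimension, we prove that a nondegenerate interaction without singularities has no nondegenerate higher conservation law.
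\end{abstract}

\tableofcontents

\section{Introduction}
The Landau--Lifshitz equation is integrable, but its natural discretisation, the classical Heisenberg chain $H=\sum\bS_n\cdot\bS_{n+1}$, is regarded as non-integrable \cite{GM2,VMSM}. An integrable chain is obtained with the logarithmic interaction $\log(1+\bS_n\cdot\bS_{n+1})$ of Ishimori and Haldane \cite{I,H}, or with its anisotropic version due to Sklyanin \cite{S,FT}. This raises the question of whether there are other integrable chains of classical spins, and in particular whether the logarithmic singularity can be avoided. In this paper we answer it, taking higher local conservation laws as the criterion of integrability.

The quantum version of the question has been studied extensively. Grabowski and Mathieu \cite{GM1} proposed that a single three-site charge should signal integrability. Shiraishi \cite{Sh} proved the absence of higher charges for the spin-$\frac12$ XYZ chain in a field. Dichotomy theorems are now known for symmetric spin-$\frac12$ chains \cite{SCS} and for isotropic chains \cite{ShS}, and the Reshetikhin condition is known to imply Yang--Baxter integrability \cite{SSI}. These works concern finite-dimensional algebras of one-site observables, and we are not aware of an analogous theorem for classical spins, even for the Heisenberg chain.

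On the classical side, the symmetry approach has produced complete lists of Volterra, Toda and relativistic Toda type lattices \cite{Y}. The results closest to ours are due to Adler and Shabat \cite{AS}, who classified the commuting pairs consisting of a lattice $\dot u=F(u_1,u,v)$, $\dot v=G(u,v,v_{-1})$ and a lattice of the reflected form, and to Adler \cite{A2}, who classified isotropic vector Volterra lattices. In both cases the way in which the equations depend on the neighbouring sites is prescribed. We make no such assumption and we require only one conservation law. In exchange, we use the compactness of the phase space.

In Section \ref{sec:set} we define the class of chains, state the classification (Theorem \ref{thm:main}) and derive the determining equations for the leading coefficients of a conservation law.

In Section \ref{sec:geom} we study nondegenerate interactions in any dimension. The mixed Hessian of the interaction is a metric of split signature. We prove that a nondegenerate higher conservation law makes this metric locally symmetric, and that such a law cannot exist if the interaction has no singularities.

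In Section \ref{sec:surf} we specialise to surfaces, exclude all the symmetric spaces but one, and recover Sklyanin's chain. In Section \ref{sec:deg} we treat degenerate interactions and complete the proof of the classification.

Finally, in Section \ref{sec:app} we apply the result to some familiar models. The conservation laws of Sklyanin's chain are constructed in Appendix \ref{app:lax}.

\section{Spin chains and their conservation laws}\label{sec:set}
\subsection{Definitions and main result}
Let $M$ be a compact connected real-analytic symplectic manifold with Poisson tensor $\pi\colon T^*M\to TM$. We write $X_f=\pi\,df$ and $\{f,f'\}=X_{f'}f$. If $M$ is a surface, we fix a closed real-analytic subset $\Sigma\subset M\times M$ all of whose fibres
\[
\Sigma_x=\{y:(x,y)\in\Sigma\},\qquad \Sigma^y=\{x:(x,y)\in\Sigma\}
\]
are finite. In higher dimension we take $\Sigma=\emptyset$.

\begin{definition}
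An \emph{interaction} is a real-analytic function $h$ on $(M\times M)\setminus\Sigma$. A configuration $(x_n)_{n\in\mathbb Z}$ is \emph{admissible} if $(x_n,x_{n+1})\notin\Sigma$ for all $n$. The \emph{chain} defined by $h$ is
\[
\dot x_n=X_n:=\pi\,d_nH,\qquad H=\sum_n h(x_n,x_{n+1}),
\]
where $d_n$ is the differential with respect to $x_n$.
\end{definition}

One-site potentials are included in $h$, and nothing is assumed about the growth of $h$ near $\Sigma$. The admissible strings of any given length form a connected manifold. A \emph{local function} is a smooth function of finitely many $x_n$, defined on admissible configurations. We denote by $\cS$ the shift $x_n\mapsto x_{n+1}$ and by $D_t$ the derivative along the chain.

\begin{definition}
A local function $\rho$ is a \emph{conserved density} if $D_t\rho=(\cS-1)j$ for a local function $j$. Let $Q=\sum_n\cS^n\rho$. The \emph{order} of the conservation law is the largest $k\geq1$ with $d_0d_kQ\not\equiv0$, or zero if there is none. The law is \emph{higher} if $k\geq2$.
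\end{definition}

The energy has order at most one. There are two known sources of higher conservation laws on the sphere.

\begin{example}
A chain is of \emph{Ising type} if there is a non-constant analytic function $a$ on $M$ such that every $a(x_n)$ is a constant of motion. An example is $h=F(a(x),a(y))$. The density $a(x_0)a(x_k)$ is then conserved and has order $k$.
\end{example}

\begin{example}
A chain is of \emph{Sklyanin type} if there is an analytic diffeomorphism $\bS$ from $M$ to the unit sphere in $\R^3$ such that
\begin{gather}
\{S^a,S^b\}=(\bS\cdot J\bS)\,\varepsilon^{abc}S^c,\label{eq:sklbr}\\
H=c\sum_n\log\frac{1+\bS_n\cdot R\bS_{n+1}}{\bS_n\cdot J\bS_n}+\sum_nV(\bS_n),\label{eq:skl}
\end{gather}
where densities that differ by $f(x)-f(y)$ are identified. Here $c\neq0$, the matrix $J$ is symmetric and positive definite, and $R\in SO(3)$ commutes with $J$. The function $V$ is constant or generates a group of rotations commuting with $J$ and $R$. For $R=1$ and $V=0$ this is Sklyanin's lattice \cite{S} in the variables of Adler \cite{A1}; if also $J=1$, it is the Ishimori--Haldane chain. The matrix $R$ is a twist and $V$ is a magnetic field.
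\end{example}

\begin{theorem}\label{thm:main}
Let $M$ be diffeomorphic to the two-sphere. For any interaction the following are equivalent:
\begin{enumerate}
\item the chain has a higher conservation law;
\item the chain has a conservation law of every order $k\geq2$;
\item the chain is of Ising type or of Sklyanin type.
\end{enumerate}
\end{theorem}

The implication $3\Rightarrow2$ for Sklyanin's chain is classical, and we include a proof in Appendix \ref{app:lax}. Our task is to prove $1\Rightarrow3$.

\subsection{Conventions}
A tensor is \emph{meromorphic} if its components are locally quotients of analytic functions. An identity between meromorphic tensors that holds on an open set holds everywhere, so we may compute in products of small discs. Identities that involve division are understood almost everywhere (a.e.).

We use the standard stratification of analytic sets and maps \cite{BM}. It shows that an analytic function on $M$ has finitely many critical values. It also gives the following fact, since $\Sigma$ is a countable union of manifolds of dimension at most two on which both projections are immersions:
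\begin{equation}\label{eq:null}
\text{if $T\subset M$ has measure zero, then $\Sigma_x\cap T=\Sigma^x\cap T=\emptyset$ for a.e.\ $x$.}
\end{equation}

The mixed Hessian and the associated map $T_yM\to T_xM$ are
\[
g=d_xd_yh,\qquad A(x,y)=\pi(x)\,g(x,y),\qquad A_n=A(x_n,x_{n+1}).
\]
The interaction is \emph{nondegenerate} if $A$ is invertible at some point. A \emph{left function} based at $y$ is a function $a=d_yh(\cdot,y)\eta$ with $\eta\in T_yM$. It is analytic on $M\setminus\Sigma^y$, and $X_a=A(\cdot,y)\eta$. A \emph{right function} based at $x$ is a function $b=d_xh(x,\cdot)\xi$ with $\xi\in T_xM$. The right functions based at $x$ are the components of a map $\mathbf b_x\colon M\setminus\Sigma_x\to T_x^*M$, and the left ones based at $y$ form a map $\mathbf a_y$.

\subsection{The determining equations}
Let $B_n=\dev X_n/\dev x_n$ in local coordinates. For a tensor $T\colon T_{x_j}M\to T_{x_i}M$ put
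\[
\cD T=D_tT-B_iT+TB_j,
\]
and extend $\cD$ to all tensors as a derivation commuting with contractions. This does not depend on the coordinates. On tensors depending only on $x_0$, $\cD$ is the Lie derivative along $X_0$ with $x_{\pm1}$ frozen. In particular $\cD\pi=0$.

Given a conservation law $Q$, put $G_i=\pi\,d_iQ$ and $G_{ij}=\dev G_i/\dev x_j=\pi\,d_id_jQ$ for $i\ne j$. If the order is at most $k$, then $G_{0k}$ depends only on $x_0,\dots,x_k$. The next lemma gives the first two equations of the symmetry approach \cite{Y}.

\begin{lemma}\label{lem:det}
If $Q$ has order at most $k$, then
\begin{align}
G_{0k}A_k&=A_0G_{1,k+1}&&(k\geq1),\label{eq:d1}\\
\cD G_{0k}&=A_0G_{1k}-G_{0,k-1}A_{k-1}&&(k\geq2).\label{eq:d2}
\end{align}
\end{lemma}
\begin{proof}
On a long periodic chain, which we call a \emph{ring}, $Q$ is a first integral. Hence its Hamiltonian vector field commutes with $X$, that is, $\sum_j(\dev_jG_0)X_j=\sum_j(\dev_jX_0)G_j$. Differentiate with respect to $x_{k+1}$ and to $x_k$, noting that $X_0$ does not depend on $x_l$ for $l\geq2$.
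\end{proof}

For a nondegenerate interaction we define the twisted shift $\cT E=A_0(\cS E)A_0^{-1}$ on endomorphisms of $T_{x_0}M$. On scalars it is $\cS$. We write $\Phi\simeq0$ if $\Phi=(\cT-1)E$, or $\Phi=(\cS-1)E$ in the scalar case, for some $E$ that is defined a.e.\ and depends on finitely many sites.

\begin{lemma}\label{lem:tel}
Let $\Phi=(\cT-1)E$, or $\Phi=(\cS-1)E$ for scalars. If $\Phi$ is meromorphic and depends only on $x_i,\dots,x_j$ with $i\leq0<j$, then $E$ is meromorphic and depends only on $x_i,\dots,x_{j-1}$. An $\cS$-invariant scalar is constant.
\end{lemma}
\begin{proof}
The identities $\cS E=A_0^{-1}(\Phi+E)A_0$ and $E=\cT E-\Phi$ eliminate, one at a time, the variables $x_l$ with $l\geq j$ and with $l<i$. Next write $E=\cT^NE-\sum_{0\le n<N}\cT^n\Phi$ for large $N$, and freeze the $x_l$ with $l\geq j$ at generic values. The right hand side becomes meromorphic. The last claim follows from $E=\cS^NE$.
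\end{proof}

Thus, if $\Delta$ is meromorphic and $D_t\log|\Delta|\simeq0$, then $\prod_n\cS^n\Delta$ is a first integral of all long rings. We will use such integrals through the classical observation that the factors of a first integral are Darboux functions.

\begin{lemma}\label{lem:dar}
Let $\cI\neq0$ be the germ of an analytic first integral of a ring with at least four sites. Let $\Delta(x_0,x_1)$ be an analytic germ dividing $\cI$. Then the zero set of $\Delta(x_0,\cdot)$ is invariant under $X_a$ for each left function $a$ based at $x_2$. The zero set of $\Delta(\cdot,x_1)$ is invariant under $X_b$ for each right function $b$ based at $x_{-1}$.
\end{lemma}
\begin{proof}
Analytic germs form a factorial ring. If $\cI=P^mP'$ with $P$ irreducible and $P\nmid P'$, then $D_t\cI=0$ implies $P\mid D_tP$. Therefore $D_t\Delta=\Lambda\Delta$ with $\Lambda$ analytic. Differentiating with respect to $x_2$ gives $X_a\Delta=\Lambda'\Delta$, where $X_a$ acts on $x_1$ and $\Lambda'$ is analytic. This linear equation proves the first claim. For the second, differentiate with respect to $x_{-1}$.
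\end{proof}

\section{Nondegenerate interactions and symmetric spaces}\label{sec:geom}
In this section $M$ has any dimension, $h$ is nondegenerate and $Q$ is a conservation law of order $k\geq2$.

\subsection{The integrability condition}
Let $\nabla^-$ be the flat connection in the variable $x_0$ whose affine coordinates are the right functions based at $x_{-1}$. Let $\nabla^+$ be the one defined by the left functions based at $x_1$. Denote their Christoffel symbols by $\Gamma^\mp$, and the symplectic adjoint of an endomorphism $U$ by $U^*=\pi U^T\pi^{-1}$. The definitions give
\[
\cD g=g(\nabla^+X_0\,\cdot,\cdot)+g\big(\cdot,\cS(\nabla^-X_0)\,\cdot\big),
\]
so that
\begin{equation}\label{eq:W}
W:=(\cD A_0)A_0^{-1}=(\nabla^+X_0)^*+\cT(\nabla^-X_0).
\end{equation}
Put $w=(\nabla^+X_0)^*+\nabla^-X_0$. Since $X_0$ preserves $\pi$, we have $\nabla^\pm X_0+(\nabla^\pm X_0)^*=(\nabla^\pm_{X_0}\pi)\pi^{-1}$. Hence
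\begin{equation}\label{eq:w}
\begin{aligned}
w&=(\Gamma^--\Gamma^+)(X_0,\cdot)+(\nabla^+_{X_0}\pi)\pi^{-1},\\
w^*&=(\Gamma^+-\Gamma^-)(X_0,\cdot)+(\nabla^-_{X_0}\pi)\pi^{-1}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:C}
We have $G_{0k}=C(x_0)A_0\cdots A_{k-1}$, where $C\neq0$ is a meromorphic field of endomorphisms of $TM$, and
\begin{gather}
C(x)A(x,y)=A(x,y)C(y),\label{eq:CA}\\
\cD C+kCW\simeq\cD C+kCw\simeq0.\label{eq:cond}
\end{gather}
In particular, the conjugacy class of $C(x)$ is constant.
\end{proposition}
\begin{proof}
Define $C$ by the first formula. Equation \eqref{eq:d1} says that $\cT C=C$, so Lemma \ref{lem:tel} gives the first claim and \eqref{eq:CA}. Put $G_{0,k-1}=EA_0\cdots A_{k-2}$. Then \eqref{eq:d2} reads
\[
\cD C+C\sum_{j=0}^{k-1}\cT^jW=(\cT-1)E .
\]
Multiplication by $C$ commutes with $\cT$, so this and \eqref{eq:W} give \eqref{eq:cond}.
\end{proof}

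We call the conservation law \emph{nondegenerate} if $C$ is invertible, or equivalently if $d_0d_kQ$ is invertible at some point.

\subsection{The curvature of the interaction}
For fixed $x_0$, we use $p=d_0h(x_{-1},x_0)$ and $q=d_0h(x_0,x_1)$ as local coordinates in place of $x_{-1}$ and $x_1$. Then $X_0=\pi(p+q)$. The derivatives
\[
K^{kl}_{ij}=\frac{\dev(\Gamma^-)^k_{ij}}{\dev p_l},\qquad K'^{\,kl}_{ij}=\frac{\dev(\Gamma^+)^k_{ij}}{\dev q_l}
\]
are tensors, symmetric in both pairs of indices. We write $K(p)(\eta,\zeta)^k=K^{kl}_{ij}p_l\eta^i\zeta^j$.

Let $a,b,c,d$ be indices for $x$ and $i,j,k,l$ indices for $y$. Differentiating the relations $(\Gamma^-)^k_{ij}g_{ak}=h_{a,ij}$ and $(\Gamma^+)^c_{ab}g_{ci}=h_{ab,i}$, we find
\begin{equation}\label{eq:curv}
g_{ak}g_{bl}K^{kl}_{ij}=h_{ab,ij}-h_{ab,k}\,g^{kc}\,h_{c,ij}=g_{ci}g_{dj}K'^{\,cd}_{ab}.
\end{equation}
Up to normalisation, this is the curvature of $g$ regarded as a metric of split signature on $M\times M$. The same metric appears in optimal transport \cite{KM}.

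\begin{theorem}\label{thm:sym}
If there is a nondegenerate higher conservation law, then $K$ and $K'$ depend only on $x_0$, and for all covectors $p,q$
\begin{equation}\label{eq:KK}
K(p)(\pi q,\cdot)=-\big(K'(q)(\pi p,\cdot)\big)^*.
\end{equation}
The tensors $K$ and $C$ are parallel for every connection $\nabla^-$, and are annihilated by all the endomorphisms $K(p)(\eta,\cdot)$. The metric $g$ is locally symmetric.
\end{theorem}
\begin{proof}
By \eqref{eq:cond} and Lemma \ref{lem:tel}, $\cD C+kCw$ is the sum of a function of $(x_{-1},x_0)$ and a function of $(x_0,x_1)$. The same is true of $\cD C$. Since $C$ is invertible, $\dev_p\dev_qw=0$, and this is \eqref{eq:KK}. The left hand side of \eqref{eq:KK} does not involve $x_1$ and the right hand side does not involve $x_{-1}$. So both depend only on $x_0$.

By \eqref{eq:curv}, the components of $K(y)$ in the coordinates $\mathbf b_x$ are those of $K'(x)$, which do not depend on $y$. By \eqref{eq:CA}, the components of $C(y)$ in these coordinates are also constant. Thus $\nabla^-K=0$ and $\nabla^-C=0$. Differentiating these identities with respect to $x_{-1}$ shows that $K(p)(\eta,\cdot)$ annihilates $K$ and $C$.

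The only Christoffel symbols of the metric $g$ are $\Gamma^+$ in the $x$ directions and $\Gamma^-$ in the $y$ directions. The left side of \eqref{eq:curv} is therefore parallel along $x$, and the right side is parallel along $y$.
\end{proof}

In particular, $\Gamma^--K(p)$ and $\Gamma^+-K'(q)$ depend only on $x_0$.

\subsection{The critical set}
\begin{lemma}\label{lem:Z}
Suppose that there is a nondegenerate higher conservation law. Then $\prod_n\det A_n$ is a first integral of long rings. Moreover, there is a closed set $Z\subset M$ of measure zero such that, for a.e.\ $x$, the critical set of $\mathbf b_x$ is $Z\setminus\Sigma_x$. The set $Z$ is invariant under $X_b$ for every right function $b$.
\end{lemma}
\begin{proof}
Determinants are taken with respect to the symplectic volume. Multiply \eqref{eq:cond} by $C^{-1}$ and take the trace. Since $\det C$ is constant, we get $\tr W=D_t\log|\det A_0|\simeq0$, which is the first claim.

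Let $Z_{\rm l}$ be the set of points where the differentials of the left functions defined there do not span the cotangent space. Define $Z_{\rm r}$ in the same way with right functions. Both sets are closed.

Take $x$ with $\det A(x,\cdot)\not\equiv0$. The critical set of $\mathbf b_x$ is the zero set of this function, so it has measure zero. It contains $Z_{\rm r}\setminus\Sigma_x$. By Lemma \ref{lem:dar} it is invariant under all the $X_a$. It has no interior points, so it is contained in $Z_{\rm l}$.

In the same way, for a.e.\ $y$ the critical set of $\mathbf a_y$ lies between $Z_{\rm l}\setminus\Sigma^y$ and $Z_{\rm r}$, and is invariant under all the $X_b$. Varying $x$ and $y$, we get $Z_{\rm l}=Z_{\rm r}=:Z$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:nogo}
Let $M$ be compact, of any positive dimension, and let $h$ be nondegenerate and analytic on all of $M\times M$. Then the chain has no nondegenerate higher conservation law.
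\end{theorem}
\begin{proof}
Suppose that it has one. Let $m=\dim M$ and take $x$ as in Lemma \ref{lem:Z}. The image of $\mathbf b_x$ is a compact subset of $\R^m$ with interior points. Its boundary separates $\R^m$, so it has positive $(m-1)$-dimensional Hausdorff measure. This boundary is contained in $\mathbf b_x(Z)$.

Stratify the analytic set $Z$, and let $Z'$ be a stratum of dimension $m-1$, near which $Z=Z'$. The vector fields $X_b$ are tangent to $Z'$. Hence all the $db$ vanish on the symplectic orthogonal of $TZ'$, which is a line contained in $TZ'$. So $\mathbf b_x$ has rank at most $m-2$ on every stratum. Then $\mathbf b_x(Z)$ has zero $(m-1)$-dimensional measure, a contradiction.
\end{proof}

\section{Nondegenerate chains on a surface}\label{sec:surf}
From now on $\dim M=2$. In this section we prove the following result, in which $M$ may have any genus.

\begin{theorem}\label{thm:nondeg}
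A nondegenerate chain on a compact surface that has a higher conservation law is of Sklyanin type.
\end{theorem}

\subsection{Closed level curves}
Two functions are \emph{dependent} if the wedge product of their differentials vanishes. A \emph{left family} assigns to a.e.\ $y$ a non-constant left function $a^y$ based at $y$, in such a way that these functions are pairwise dependent. Right families are defined similarly. The next two lemmas do not require nondegeneracy.

\begin{lemma}\label{lem:ext}
Almost every member of a left or right family extends analytically to $M$.
\end{lemma}
\begin{proof}
Fix a member $a'$. By \eqref{eq:null}, for a.e.\ $y$ the function $a'$ is defined and has non-zero differential at each point of $\Sigma^y$. Near such a point choose coordinates $(a',t)$. On the punctured neighbourhood we have $\dev_ta^y=0$, so $a^y$ is an analytic function of $a'$ and extends.
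\end{proof}

Let $u$ be such an extension for a left family, and put $Y=X_u$. A \emph{leaf} is a connected component of a regular level set of $u$. It is a periodic orbit of $Y$.

\begin{lemma}\label{lem:leaf}
Let $\Delta,\Delta'$ be non-zero meromorphic functions of $(x,y)$, analytic on admissible pairs of regular points of $u$. Suppose that, for each regular point $x$, we have $\Delta(x,\cdot)=Yb$ for a function $b$ analytic on $M\setminus\Sigma_x$. Then $\prod_n(\Delta\Delta')(x_n,x_{n+1})$ is not a first integral of any ring with at least four sites.
\end{lemma}
\begin{proof}
Suppose that it is. Fix generic $x_0$ and $x_2$, and put $a=a^{x_2}$. Almost every leaf $\gamma$ avoids $\Sigma_{x_0}\cup\Sigma^{x_2}$, and along it $X_a$ is a non-zero constant multiple of $Y$. The function $\Delta(x_0,\cdot)=Yb$ vanishes at a maximum of $b$ on $\gamma$. By Lemma \ref{lem:dar}, it vanishes on all of $\gamma$. Hence $\Delta(x_0,\cdot)\equiv0$, a contradiction.
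\end{proof}

The lemma applies, in particular, when $A(x,y)Y(y)=\nu(x,y)Y(x)$ with $\nu\not\equiv0$. Indeed, $\nu(x,\cdot)=Yb$ for $b=d_xh(x,\cdot)\xi$ with $du(\xi)=1$. So in this situation
\begin{equation}\label{eq:nu}
\textstyle\prod_n\nu(x_n,x_{n+1})\ \text{ is not a first integral.}
\end{equation}

\subsection{Leading coefficients of rank one}
\begin{proposition}\label{prop:rk1}
The endomorphism $C$ of Proposition \ref{prop:C} is invertible.
\end{proposition}
\begin{proof}
Suppose that $C$ has rank one. By \eqref{eq:CA}, $A$ preserves the line field $\im C$. The left functions $d_yh(\cdot,y)\eta$ with $0\ne\eta\in\im C(y)$ therefore form a left family. Let $u$ and $Y$ be as above. Then $Y$ spans $\im C$, and $AY=\nu Y$ with $\nu\not\equiv0$.

If $\tr C\neq0$, we may rescale so that $C=Y\otimes\theta$ with $\theta(Y)=1$. Put $Y_n=Y(x_n)$ and $\theta_n=\theta(x_n)$. Then $\theta_0A_0=\nu\theta_1$ and $\nu=\theta_0A_0Y_1$, so
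\[
D_t\log|\nu|=\tr(CW)+(\cS-1)\big(\theta_0\,\cD Y_0\big).
\]
The trace of \eqref{eq:cond} gives $\tr(CW)\simeq0$. This contradicts \eqref{eq:nu}.

If $\tr C=0$, choose local coordinates $(u,v)$ with $C=\dev_v\otimes du$, and put $f=\{u,v\}$. Then
\[
A_0=f(x_0)\begin{pmatrix}h_{v_0u_1}&h_{v_0v_1}\\-h_{u_0u_1}&-h_{u_0v_1}\end{pmatrix}.
\]
Equation \eqref{eq:CA} gives $h_{v_0v_1}=0$ and $h_{v_0u_1}=-h_{u_0v_1}=:\kappa$. It follows that $\kappa_{v_0}=\kappa_{v_1}=0$, and
\[
A_0=f\kappa\,(1+tC),\qquad t=-h_{u_0u_1}/\kappa,\qquad t_{v_0}=-\kappa_{u_0}/\kappa .
\]
The first row of $Cw$ vanishes, and the first row of $\cD C$ is $(-(fH_{v_0})_{v_0},\,0)$. So the first row of the equation $\cD C+kCw=(\cT-1)E$ reads
\[
-(fH_{v_0})_{v_0}=(\cS-1)E^u_u-t\,\cS E^u_v,\qquad 0=(\cS-1)E^u_v.
\]
Thus $E^u_v=\tr(CE)$ is a constant $\epsilon$. Sum the first equation over all shifts and apply $\dev_{v_0}\dev_{u_1}$. We obtain
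\[
f_{vv}(x_0)\,\kappa+\epsilon\,\dev_{u_0}\dev_{u_1}\log|\kappa|=0,
\]
and hence $f_{vvv}=0$.

Take a right function $b=h_{u_0}(x_0,\cdot)$ for generic $x_0$. Along each level curve of $u$ in the chart, $b$ is a non-constant affine function of $v$, and $Yv=-f$. Hence $Yb=P(b)$ on an arc of a generic leaf, where $P$ is a polynomial of degree at most two. By analyticity this holds on the whole leaf. At a maximum of $b$ on the leaf we have $P(b)=0$, so $b$ is constant by uniqueness for ordinary differential equations. This is a contradiction.
\end{proof}

\subsection{Reduction to the complex projective line}
Theorem \ref{thm:sym} and Lemma \ref{lem:Z} now apply.

\begin{lemma}\label{lem:noext}
For a.e.\ $x$, no non-constant right function based at $x$ extends analytically to $M$.
\end{lemma}
\begin{proof}
Suppose that $b$ extends, and complete it to a pair $(b,b')$ of components of $\mathbf b_x$. Almost every regular level curve $\gamma$ of $b$ is a closed orbit of $X_b$ avoiding $\Sigma_x$. A maximum of $b'$ on $\gamma$ is a critical point of $\mathbf b_x$, so it lies in $Z$. By invariance, $\gamma\subset Z$. This is impossible because $Z$ has measure zero.
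\end{proof}

\begin{proposition}\label{prop:I}
At a generic point, the stabiliser of $K$ in $\mathfrak{sl}(TM)$ is spanned by an endomorphism $I$ with $I^2=-1$. All the $K(p)(\eta,\cdot)$ commute with $I$, and so does $C$.
\end{proposition}
\begin{proof}
By \eqref{eq:curv}, the algebraic type of $K$ is the same at all generic points. Let $\mathfrak s$ be the stabiliser. Scalars act trivially on $K$, so by Theorem \ref{thm:sym} the traceless parts of the $K(p)(\eta,\cdot)$ lie in $\mathfrak s$. If they all vanish, the symmetry of $K(p)(\eta,\zeta)$ in $\eta,\zeta$ forces $K=0$. Hence $\mathfrak s\neq0$.

Suppose that $\dim\mathfrak s\geq2$. A vector annihilated by a Borel subalgebra of $\mathfrak{sl}_2$ is invariant, so by Schur's lemma $K^{kl}_{ij}$ is a multiple, possibly zero, of $\delta^k_i\delta^l_j+\delta^k_j\delta^l_i$. The flat connections $\nabla^-$ then all have the same unparametrised geodesics. Therefore $\mathbf b_x$ and $\mathbf b_{x'}$ differ by a projective transformation:
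\[
l(\mathbf b_{x'})\,\mathbf b_x=L(\mathbf b_{x'}),
\]
where $l$ and $L$ are affine maps with no common zero. Fix a generic $x'$. By \eqref{eq:null}, for a.e.\ $x$ the map $\mathbf b_{x'}$ is a local diffeomorphism at each point of $\Sigma_x$. If $l(\mathbf b_{x'})$ vanished at such a point, it would vanish on a curve through it, and so would $L(\mathbf b_{x'})$. This is impossible. So $\mathbf b_x$ extends to $M$, contrary to Lemma \ref{lem:noext}.

Hence $\mathfrak s=\R I$ is one-dimensional, $K\neq0$, and the traceless parts of the $K(p)(\eta,\cdot)$ span $\R I$. These endomorphisms commute with $I$, and $I$ commutes with $C$ by Theorem \ref{thm:sym}. The line $\R I$ is parallel for all $\nabla^-$.

If $I$ had a real eigenline $\ell$ on some small disc, then $\ell$ would also be parallel. For a.e.\ $x$ there would be a right function based at $x$ whose differential has kernel $\ell$ on that disc. These functions would form a right family, contradicting Lemmas \ref{lem:ext} and \ref{lem:noext}. So we can normalise $I^2=-1$.
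\end{proof}

The endomorphism $I$ is determined up to sign. By \eqref{eq:curv}, $K'$ has a similar stabiliser $\R I'$, and on a small product of discs we can choose the signs so that $g(I'\xi,\eta)=g(\xi,I\eta)$. By \eqref{eq:KK}, at a given point $I'=\pm I$. Consequently $\cT I=\pm I$.

\begin{proposition}\label{prop:us}
There are analytic maps $u,s\colon M\to\mathbb{CP}^1$ and a constant $c\in\mathbb C\setminus\{0\}$ such that
\begin{equation}\label{eq:g}
g=\frac{c\,du(x)\,ds(y)}{(u(x)-s(y))^2}+\text{\rm c.c.}
\end{equation}
Moreover, there is a polynomial $F$, of degree at most two in each argument, such that
\begin{equation}\label{eq:F}
\{u,\bar u\}=F(u,\bar u),\qquad\{s,\bar s\}=-F(s,\bar s).
\end{equation}
\end{proposition}
\begin{proof}
Work first on a product of discs. A complex right function $s=d_xh(x_*,\cdot)(\xi-iI'\xi)$ is a holomorphic coordinate for $I$. Similarly, a complex left function $u$ is a holomorphic coordinate for $I'$. Then $g=\gamma\,du\,ds+\text{c.c.}$, and $\gamma$ is holomorphic in $(u,s)$ because $g$ is a mixed Hessian. In these coordinates
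\[
K(p)(\eta,\zeta)=\kappa\,p_s\eta\zeta,\qquad K'(q)(\eta,\zeta)=\kappa\,q_u\eta\zeta,\qquad\kappa=\gamma^{-1}(\log\gamma)_{us}.
\]
By Theorem \ref{thm:sym}, $\kappa$ depends neither on $x$ nor on $y$, and it is non-zero. Solving this Liouville equation gives $\gamma=c\,U'(u)S'(s)/(U(u)-S(s))^2$ with $c=-2/\kappa$.

It follows that every complex right function is a M\"obius function of $S$. Using two base points with disjoint sets $\Sigma_{x_*}$, we extend $S$ to an analytic map $M\to\mathbb{CP}^1$. The same holds for $U$. Renaming $U,S$ as $u,s$, we obtain \eqref{eq:g}.

Let $w_\circ$ be the part of $w$ that commutes with $I$. Locally $C=c_1+c_2I$ with constant $c_1,c_2$, so $\cD C$ anticommutes with $I$. Since $\cT I=\pm I$, condition \eqref{eq:cond} gives $w_\circ\simeq0$. By Lemma \ref{lem:tel},
\begin{equation}\label{eq:ab}
w_\circ=\alpha(x_{-1},x_0)+\beta(x_0,x_1),\qquad g(\beta^*\cdot,\cdot)+g(\cdot,\alpha\,\cdot)=0,
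\end{equation}
where $\alpha,\beta$ commute with $I$, and all tensors in the second equation are evaluated at $(x,y)$. By \eqref{eq:w}, $\alpha-K(p)(\pi p,\cdot)$ is affine in $p$, and $\beta^*-K'(q)(\pi q,\cdot)$ is affine in $q$.

Up to one-site terms, $p_s=-c/(u-s)$ and $q_u=c/(u-s)$. Also $(\pi p)^s=\{s,\bar s\}p_{\bar s}$ and $(\pi q)^u=\{u,\bar u\}q_{\bar u}$. Regard $\alpha$ and $\beta^*$ as multiplication by complex numbers in the coordinates $s$ and $u$. The second equation of \eqref{eq:ab} says that these numbers add up to zero. After multiplication by $|u-s|^2/(\kappa|c|^2)$ it becomes
\begin{multline*}
\{u,\bar u\}(x)+(u-s)\beta_1(x)+(\bar u-\bar s)\beta_2(x)+|u-s|^2\beta_3(x)\\
=-\{s,\bar s\}(y)+(u-s)\alpha_1(y)+(\bar u-\bar s)\alpha_2(y)+|u-s|^2\alpha_3(y)
\end{multline*}
for some one-site functions $\alpha_i,\beta_i$. The left side has degree at most one in each of $s,\bar s$, and the right side has degree at most one in each of $u,\bar u$. So both sides equal a polynomial $P(u,\bar u,s,\bar s)$ of degree at most one in each variable. Then \eqref{eq:F} holds with $F(z,\bar z)=P(z,\bar z,z,\bar z)$.
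\end{proof}

A biquadratic bracket arises in a similar way in the local classification of \cite{AS}. The remaining steps are global.

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
Identify $\mathbb{CP}^1$ with the unit sphere, and let $\pi_0$ be its round Poisson tensor. The polynomial $F$ defines a real bivector $\varphi\pi_0$, where $\varphi$ is the restriction of a quadratic form in $(1,\bS)\in\R^{1,3}$. M\"obius maps act on such bivectors as Lorentz transformations act on quadratic forms modulo the Minkowski form. By \eqref{eq:F}, $u$ is a Poisson map and $s$ is an anti-Poisson map to this sphere.

\emph{The maps $u$ and $s$ are diffeomorphisms.} Let $\Omega$ be a component of $\{\varphi\neq0\}$ that meets $u(M)$. The map $u^{-1}(\Omega)\to\Omega$ is a proper local diffeomorphism, hence a covering. Since $M$ has finite area, $1/|\varphi|$ is integrable over $\Omega$. If $\dev\Omega$ contained an arc, this integral would diverge. Otherwise $\dev\Omega$ is finite, and $\varphi$ vanishes to second order at each of its points, which again gives divergence. So $\Omega$ is the whole sphere and $u$ is a diffeomorphism. The same argument applies to $s$.

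\emph{The bracket.} Replacing $u,s$ by $\bar u,\bar s$ if necessary, we have $\varphi>0$. By Finsler's lemma, a quadratic form that is positive on the light cone becomes positive definite after adding a multiple of the Minkowski form. The two forms can thus be diagonalised simultaneously. After applying one M\"obius map to both $u$ and $s$, we get $\varphi=\bS\cdot J\bS$ with $J>0$, where $\bS$ is the unit vector representing $u$. This is \eqref{eq:sklbr}.

A M\"obius map preserving $\varphi\pi_0$ is a rotation commuting with $J$. Indeed, the corresponding Lorentz transformation conjugates the operator $\operatorname{diag}(0,-J)$ into itself plus a scalar. The scalar vanishes by taking traces, so the kernel of the operator, which is the time axis, is preserved.

\emph{The interaction.} Since $I'=\pm I$, the diffeomorphism $s\circ u^{-1}$ preserves angles. It reverses the sign of $\varphi\pi_0$, and so does the antipodal map. Their composition is a M\"obius map preserving $\varphi\pi_0$. Hence $s$ is represented by $-R\bS$, where $R\in SO(3)$ commutes with $J$.

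For fixed $x,x'$, the function $h(x,\cdot)-h(x',\cdot)$ is single-valued. By \eqref{eq:g}, the period of its differential around the point $s(y)=u(x)$ is $2\re(2\pi ic)$, so $c$ is real. Then $h$ differs from $c\log(1+\bS(x)\cdot R\bS(y))$ by one-site terms. We can therefore write $H=cH_0+\sum V(x_n)$, where $V$ is analytic and $cH_0$ is the first sum in \eqref{eq:skl}.

\emph{The potential.} From \eqref{eq:g},
\[
\det A(x,y)=\text{const}\cdot\frac{\varphi(\bS(x))\,\varphi(\bS(y))}{(1+\bS(x)\cdot R\bS(y))^2}.
\]
So $H_0$ is a first integral of long rings, by Lemma \ref{lem:Z}. Hence $\{H_0,\sum V(x_n)\}=0$, and the flow of $X_V$, acting on all sites, preserves $g$. It then preserves $K$, so it is conformal, and it consists of rotations commuting with $J$. It also preserves the polar set $\bS(x)=-R\bS(y)$ of $g$, so it commutes with $R$.
\end{proof}

\section{Degenerate chains on the sphere}\label{sec:deg}
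In this section $M$ is the sphere and $\det A\equiv0$. We prove that a chain with a conservation law of order $k\geq2$ is of Ising type. Together with Theorem \ref{thm:nondeg} and Appendix \ref{app:lax}, this proves Theorem \ref{thm:main}.

If $g\equiv0$, then $H=\sum V(x_n)$ and the claim is clear. So we assume that $A$ has generic rank one.

\subsection{The nilpotent case}
\begin{proposition}
If $A_0A_1\equiv0$ and there is a higher conservation law, the chain is of Ising type.
\end{proposition}
\begin{proof}
The hypothesis says that every left function and every right function are dependent. Lemma \ref{lem:ext} gives a non-constant analytic function $u$ on $M$ with $g=\kappa(x,y)\,du(x)\,du(y)$. Put $Y=X_u$. The derivative $F$ of $H$ along $Y$ at one site depends only on that site, is analytic on $M$, and satisfies $\dot u=-F$. If $F\equiv0$ we are done. Suppose not. The function $F$ has zero mean on a generic leaf, so $YF\not\equiv0$.

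Near regular points of $u$ take coordinates $(u,\tau)$ with $Y=\dev_\tau$. Order the variables as $z_{2n}=u_n$ and $z_{2n+1}=\tau_n$. Then $\dev\dot z_i/\dev z_j=0$ for $j>i+1$, and the functions $a_i=\dev\dot z_i/\dev z_{i+1}$ are
\[
a_{2n}=-(YF)(x_n),\qquad a_{2n+1}=\kappa(x_n,x_{n+1}).
\]
Let $G^i$ be the components of the Hamiltonian vector field of $Q$. Let $m$ be the largest integer such that $\gamma_i=\dev G^i/\dev z_{i+m}\not\equiv0$ for some $i$. Then $m\geq2k-1\geq3$. Neither $m$ nor the $\gamma_i$ depend on the choice of $\tau$.

Put $\gamma'_i=\dev G^i/\dev z_{i+m-1}$ and $b_i=\dev\dot z_i/\dev z_i$. The computation of Lemma \ref{lem:det} gives
\[
\gamma_ia_{i+m}=a_i\gamma_{i+1},\qquad D_t\gamma_i=(b_i-b_{i+m})\gamma_i+a_i\gamma'_{i+1}-\gamma'_ia_{i+m-1}.
\]
By the first equation and Lemma \ref{lem:tel}, $\gamma_i=c\,a_i\cdots a_{i+m-1}$ with a constant $c\neq0$. The second equation becomes
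\[
D_t\log|\gamma_i|=b_i-b_{i+m}+e_{i+1}-e_i,\qquad e_i=\frac{\gamma'_i}{c\,a_i\cdots a_{i+m-2}}.
\]
Summing over a ring, we see that $\prod a_i$ is a first integral. This contradicts Lemma \ref{lem:leaf} with $\Delta=(YF)(y)$ and $\Delta'=\kappa$.
\end{proof}

\subsection{The remaining case}
Assume now that $A_0A_1\not\equiv0$. We show that there is no higher conservation law. Write $A_n=e_n\otimes\theta_n$, with a meromorphic vector $e_n$ at site $n$ and a meromorphic covector $\theta_n$ at site $n+1$, both depending on $(x_n,x_{n+1})$. Then $\lambda_n=\theta_{n-1}(e_n)\not\equiv0$.

We call the interaction \emph{left foliated} if the line $\im A(x,y)$ does not depend on $y$, and \emph{right foliated} if the line $\ker A(x,y)$ does not depend on $x$. In these cases the non-constant left, respectively right, functions form a family.

\begin{lemma}\label{lem:dec}
For a conservation law of order at most $k$, with $k\ge2$,
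\[
G_{0k}=c\,A_0\cdots A_{k-1}+G^\circ,\qquad G^\circ e_k=0,\qquad\theta_{-1}G^\circ=0,
\]
where $c$ is a constant. We have $G^\circ=0$ unless the interaction is both left and right foliated.
\end{lemma}
\begin{proof}
By \eqref{eq:d1}, $G_{0k}e_k=\mu e_0$ and $\theta_0G_{1,k+1}=\mu\theta_k$ for a scalar $\mu$. Computing $\theta_{-1}G_{0k}e_k$ in two ways gives $\mu\lambda_0=(\cS^{-1}\mu)\lambda_k$. So $c=\mu/(\lambda_1\cdots\lambda_k)$ is constant, and the decomposition follows.

The tensor $G^\circ$ does not depend on $x_{-1}$ or $x_{k+1}$. It therefore vanishes if the direction of $e_k$ varies with $x_{k+1}$, or if that of $\theta_{-1}$ varies with $x_{-1}$.
\end{proof}

\begin{proposition}
The constant $c$ of Lemma \ref{lem:dec} is zero.
\end{proposition}
\begin{proof}
Suppose that $c\neq0$. Multiply \eqref{eq:d2} by $\theta_{-1}$ on the left and by $e_k$ on the right, and divide by $\lambda_0\cdots\lambda_k$. The right hand side becomes
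\[
(\cS-1)\frac{\theta_{-1}G_{0,k-1}e_{k-1}}{\lambda_0\cdots\lambda_{k-1}}.
\]
On the left, $\theta_{-1}(\cD G^\circ)e_k=-\theta_{-1}G^\circ\cD e_k=0$. The other term gives
\[
c\left(\sum_{j=0}^kD_t\log|\lambda_j|-\frac{(\cD\theta_{-1})e_0}{\lambda_0}-\frac{\theta_{k-1}\cD e_k}{\lambda_k}\right)\simeq ck\,D_t\log|\lambda_0|.
\]
Hence $\log|\lambda_0|$ is conserved, and $\prod\lambda_n=\tr\prod A_n$ is a first integral of long rings.

If the interaction is left foliated, we can take $e_n=Y(x_n)$, and we contradict \eqref{eq:nu}. The reflection $n\mapsto-n$ exchanges left and right and changes $\tr\prod A_n$ at most by a sign. So the interaction is not right foliated either.

Now apply Lemma \ref{lem:dec}, with $k=2$, to the meromorphic conserved density $\log|\lambda_1|$. It gives
\[
\pi\,d_0d_2\log|\lambda_1|=c'A_0A_1
\]
for a constant $c'$. In a chart at site $1$, let $\phi(x_0,x_1)$ be the slope of $\ker\theta_0$ and let $\psi(x_1,x_2)$ be the slope of $e_1$. Then $d_0\phi\not\equiv0$ and $d_2\psi\not\equiv0$. Both $\lambda_1$ and $A_0A_1$ equal $\psi-\phi$ times a factor depending on $(x_0,x_1)$ and a factor depending on $(x_1,x_2)$. Since
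\[
d_0d_2\log|\psi-\phi|=\frac{d_0\phi\otimes d_2\psi}{(\psi-\phi)^2}\not\equiv0,
\]
we conclude that $(\psi-\phi)^3$ is itself a product of two such factors. Then $d_0d_2\log|\psi-\phi|=0$, a contradiction.
\end{proof}

\begin{proposition}
The tensor $G^\circ$ of Lemma \ref{lem:dec} is zero.
\end{proposition}
\begin{proof}
Suppose not. The interaction is then left and right foliated. Lemma \ref{lem:ext} gives analytic functions $u,v$ on $M$ with $g=\kappa\,du(x)\,dv(y)$, and $f=\{u,v\}\not\equiv0$ because $A_0A_1\not\equiv0$. We have
\[
G_{0k}=G^\circ=\psi\,X_v(x_0)\otimes du(x_k),
\]
where $\psi(x_0,\dots,x_k)$ is smooth wherever $dv(x_0)\neq0$ and $du(x_k)\neq0$. Apply $du(x_0)$ on the left of \eqref{eq:d2} and $X_v(x_k)$ on the right. The right hand side is annihilated, and we get
\begin{equation}\label{eq:psi}
D_t\psi+\psi\left(\frac{\{u,\dot v\}_0}{f(x_0)}+\frac{\{\dot u,v\}_k}{f(x_k)}\right)=0.
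\end{equation}
Here each bracket is taken at the indicated site, with the other sites frozen.

The function $\dot v_0$ does not depend on $x_{-1}$, and the variation of $X_0$ with $x_{-1}$ is along $X_v$. Differentiating \eqref{eq:psi} with respect to $x_{-1}$ shows that $\psi$ is constant along the level curves of $v$ in the variable $x_0$. Hence there is an annulus $\mathcal U$, filled by closed regular level curves of $v$, such that $\psi\neq0$ for $x_0\in\mathcal U$ and $(x_1,\dots,x_k)$ in some open set. Shrinking these sets, we may assume that $f(x_k)\neq0$. Then \eqref{eq:psi} shows that $\{u,\dot v\}_0/f(x_0)$ extends smoothly to $x_0\in\mathcal U$. Differentiating with respect to $x_1$, we find a non-constant left function $a$, analytic on $\mathcal U$, such that
\begin{equation}\label{eq:smooth}
\{u,\{v,a\}\}/\{u,v\}\quad\text{extends smoothly to }\mathcal U.
\end{equation}

Locally, divide $X_u$ by the greatest common divisor of its components. This shows that the line field $\ell$ spanned by $X_u$ is analytic outside a finite set, which we may assume disjoint from $\mathcal U$. The local generators differ by units and so define a real line bundle on $M$. Since $M$ is a sphere, this bundle is trivial, and $\ell$ is spanned by a global smooth vector field with finitely many zeros.

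Let $T\subset\mathcal U$ be the set of points where $\ell=\ker dv$. It is an analytic set of dimension at most one. Almost every level curve $\gamma\subset\mathcal U$ of $v$ meets $T$. Otherwise the global vector field would cross $\gamma$ always in the same direction. But $u$ is not constant on $\gamma$, so a closed leaf of $u$ crosses $\gamma$, contradicting the Jordan curve theorem.

On the other hand, let $\tilde u$ be a local analytic first integral of $\ell$ with $d\tilde u\neq0$, and put $\tilde f=\{\tilde u,v\}$. Then $T=\{\tilde f=0\}$ and $a=a(\tilde u)$. The quotient in \eqref{eq:smooth} is unchanged when $u$ is replaced by $\tilde u$, and it equals $X_a\tilde f/\tilde f$. So $T$ is invariant under $X_a=a'(\tilde u)X_{\tilde u}$.

Consider an analytic arc of $T$. If $a'(\tilde u)$ does not vanish identically on it, the arc is tangent to $\ell$ by invariance. If it does, then $\tilde u$ is constant on the arc, which is again tangent to $\ell$. In both cases $v$ is constant on the arc. Thus $v(T)$ is countable, contradicting the previous paragraph.
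\end{proof}

The last two propositions give $G_{0k}=0$, so there is no conservation law of order $k\geq2$ in this case. This completes the proof of Theorem \ref{thm:main}.

\section{Applications}\label{sec:app}
A chain of Sklyanin type has a singular interaction. A chain of Ising type satisfies $g(X_a,\cdot)=0$, so it is degenerate. This gives the following consequence.

\begin{corollary}\label{cor:reg}
A chain on the sphere whose interaction is analytic everywhere has a higher conservation law if and only if it is of Ising type. In particular, it has none if the interaction is nondegenerate.
\end{corollary}

This covers every polynomial interaction, including the XYZ chain with arbitrary fields, single-ion anisotropy, Dzyaloshinskii--Moriya terms and biquadratic terms. It also shows that the transverse field Ising chain $h=S^3(x)S^3(y)+S^1(x)$ has no higher conservation law, in contrast with its spin-$\frac12$ version. In the next two corollaries the bracket is the round one.

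\begin{corollary}
Every conserved density of the Heisenberg chain $h=\bS(x)\cdot\bS(y)$ has the same variational derivative as a linear combination of the energy and the components of the spin.
\end{corollary}
\begin{proof}
The interaction is nondegenerate, so the order is at most one by Corollary \ref{cor:reg}. Equation \eqref{eq:d1} with $k=1$ gives $G_{01}=C(x_0)A_0$, with $C$ satisfying \eqref{eq:CA}. Identify points with unit vectors. Then $A(x,y)\eta=\pm x\times\eta$. For $x\perp y$ the kernel of this map is $\R x$, so $x$ is an eigenvector of $C(y)$ for almost every such pair. Hence $C$ is a scalar, and it is constant.

Subtracting a multiple of $H$, we get order zero. Then $d_0Q=dV(x_0)$ for a function $V$ on the sphere. The flow of $X_V$ preserves $g$, so it maps the left functions, which are the linear ones, to affine functions. It therefore consists of rotations, and $V$ is affine.
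\end{proof}

\begin{corollary}
Let $F$ be a non-constant analytic function on $(-1,1)$. The isotropic chain $h=F(\bS(x)\cdot\bS(y))$ has a higher conservation law if and only if $F(t)=c\log(1+t)+c'$.
\end{corollary}
\begin{proof}
Here $\Sigma$ is the union of the diagonal and the antidiagonal. If $g(X_a,\cdot)=0$ for one non-constant $a$, the same holds for all rotations of $a$. Then $g=0$ and $F$ is constant. So a chain with a higher conservation law is of Sklyanin type, and \eqref{eq:g} holds.

The conformal structure determined by $K$ is invariant under rotations, so it is the standard one. The polar set of $g$ is the graph of an orientation reversing diffeomorphism and lies in $\Sigma$, so it is the antidiagonal. Hence $h-c\log(1+\bS(x)\cdot\bS(y))$ has zero mixed Hessian. Being invariant under rotations, it is constant. The converse is the Ishimori--Haldane chain.
\end{proof}

\section{Discussion and further work}
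For nearest-neighbour chains on the sphere, one higher conservation law forces either Ising type or the logarithmic interaction of Sklyanin's model. The logarithm comes from the Liouville equation, which expresses that the metric $d_xd_yh$ is symmetric. The singularity is forced by compactness: without it, the maps $\mathbf b_x$ would have folds, and the dynamics cannot preserve them.

Our results concern local, translation invariant conservation laws. They say nothing about quasi-local charges, or about the Liouville integrability of a ring of fixed length.

The topology of the sphere is needed in Section \ref{sec:deg}. On the torus with angles $u,v$ and $\{u,v\}=1$, the chain $H=\sum\cos(u_n-v_{n+1})$ conserves every difference $v_n-u_{n+1}$. It therefore has conservation laws of all orders, although it is of neither type. Lattices of this kind appear in \cite{AS}.

Two questions remain open in higher dimension. The first is whether Theorem \ref{thm:nogo} extends to conservation laws with a degenerate leading coefficient, as it does for surfaces. The second is which symmetric spaces in Theorem \ref{thm:sym} come from integrable chains. The multi-field lattices built from Jordan pairs \cite{SY} suggest a starting point.

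\appendix
\section{The conservation laws of Sklyanin's chain}\label{app:lax}
We verify that chains of Sklyanin type have conservation laws of all orders. The Lax matrix is Sklyanin's \cite{S,A1}, and the expansion at a point where it degenerates is standard \cite{FT}.

Assume first that $c=1$, $R=1$ and $V=0$. Put
\[
\varphi_n=\bS_n\cdot J\bS_n,\qquad P_n=\frac{\bS_n+\bS_{n+1}}{1+\bS_n\cdot\bS_{n+1}},\qquad r_n=\frac{\bS_n\times\bS_{n+1}}{1+\bS_n\cdot\bS_{n+1}}.
\]
These vectors satisfy
\begin{gather*}
P_{n-1}\cdot\bS_n=P_n\cdot\bS_n=1,\qquad (P_{n-1}+P_n)\times\bS_n=r_{n-1}-r_n,\\
(r_{n-1}+r_n)\times\bS_n=P_n-P_{n-1}.
\end{gather*}
The equations of motion are $\dot\bS_n=\varphi_n(P_{n-1}+P_n)\times\bS_n+2\bS_n\times J\bS_n$. Splitting $P_{n-1}$, $P_n$ and $J\bS_n$ into parts parallel and orthogonal to $\bS_n$, we rewrite them as
\[
\dot\bS_n=(P_{n-1}+P_n)\times J\bS_n+\kappa_n\bS_n,\qquad\kappa_n=(r_{n-1}-r_n)\cdot J\bS_n.
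\]
In particular $\dot\varphi_n=2\kappa_n\varphi_n$.

Let $\lambda$ be a real formal parameter, $N=(1-\lambda J)^{1/2}$ and $\delta=\det N$. With the Pauli matrices $\sigma$, define
\[
L_n=1+(N\bS_n)\cdot\sigma,\qquad M_n=\lambda^{-1}\big(i\delta N^{-1}P_n+Nr_n\big)\cdot\sigma.
\]
Use the identities above, together with $Na\times Nb=\delta N^{-1}(a\times b)$ and $\delta N^{-1}a\times Nb=N(a\times N^2b)$. The scalar part of $M_{n-1}L_n-L_nM_n$ is then $-\kappa_n$, and its vector part is $N\big((P_{n-1}+P_n)\times J\bS_n\big)$. Hence
\begin{equation}\label{eq:lax}
\dot L_n=\kappa_nL_n+M_{n-1}L_n-L_nM_n,\qquad\det L_n=\lambda\varphi_n.
\end{equation}

At $\lambda=0$ the matrix $L_n$ has rank one, and it does not annihilate the image of $L_{n+1}$ when $\bS_{n+1}\neq-\bS_n$. The projective map defined by $L_n$ has derivative proportional to $\det L_n=O(\lambda)$. So there are unique lines $[\psi_n]$, given by power series in $\lambda$, such that $L_n\psi_{n+1}=\mu_n\psi_n$ with $\mu_n(0)\neq0$. The coefficient of $\lambda^j$ in $[\psi_n]$ depends only on $\bS_n,\dots,\bS_{n+j}$, and its differential with respect to $\bS_{n+j}$ is invertible. Normalise $|\psi_n|=1$ and put
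\[
\rho_n=\log\frac{|\mu_n|^2}{\varphi_n}.
\]
The coefficients of this series are globally defined local functions.

By \eqref{eq:lax}, the class of $\dot\psi_n-M_{n-1}\psi_n$ modulo $\psi_n$ is $O(\lambda)$ times the corresponding class at site $n+1$. Iterating, we see that it vanishes. Differentiating $L_n\psi_{n+1}=\mu_n\psi_n$ now gives
\[
D_t\rho_n=j_n-j_{n+1},\qquad j_n=2\re\langle\psi_n,M_{n-1}\psi_n\rangle .
\]

It remains to find the orders. On a ring, $\prod\mu_n$ is an eigenvalue of $\prod L_n$. The first order perturbation formula gives
\[
d_0\sum_n\rho_n=2\re\frac{\chi\,(dL_0)\,\psi_1}{\chi L_0\psi_1}-d\log\varphi_0,
\]
where the covector $\chi$ is constructed like $\psi_1$, but from the sites $n<0$. At $\lambda=0$, and for a non-zero variation of $\bS_0$, the fraction is a non-constant M\"obius function of $[\psi_1]$. So the coefficient of $\lambda^j$ in $\rho_0$ is a conserved density of order exactly $j+1$.

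Finally, a rotation commuting with $J$ acts on $L_n$ and $M_n$ by unitary conjugation, so all densities and fluxes are invariant under it. The substitution $\bS_n\mapsto R^n\bS_n$ therefore turns them into translation invariant conservation laws of the twisted chain, of the same orders. They are also invariant under the rotations generated by $V$, so they remain conserved when the field is added.

\end{document}
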